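\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainquestion}[theorem]{Main Question}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\NMP}{\Box\MP_\Gamma(\R)}
\newcommand{\NMPmin}{\Box\MP^{\min}_\Gamma(\R)}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\et}{\vec e^{\,t}}

\title{The Necessary Maximality Principle is consistent for
$\omega_1$-preserving forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

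\begin{document}
\maketitle

\begin{abstract}
Relative to $\ZF+\DC+\AD_\R$, the Necessary Maximality Principle with real
parameters is consistent for $\omega_1$-preserving forcing and for arbitrary
forcing, and in its minimal-extension form also for proper, semiproper and
stationary set preserving forcing. These principles hold together in a model
whose theory with real parameters cannot be changed by adding a real.
\end{abstract}

The Necessary Maximality Principle for a class $\Gamma$ of forcing notions says
that whatever $\Gamma$-forcing can make permanently true of a real is true of it
already, even when that real has itself just been added by $\Gamma$-forcing.
Hamkins and Woodin \cite{HW} proved that for c.c.c.~forcing this is
equiconsistent with a weakly compact cardinal. We carry their consistency
theorem from c.c.c.~forcing up to the class of all $\omega_1$-preserving
forcing, and, in the form in which they first state the principle, to the
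proper, semiproper and stationary set preserving classes in between. The same
model lowers the known upper bound for the unrestricted principle.

Maximality principles go back to Stavi and V\"a\"an\"anen \cite{SV} and Hamkins
\cite{Ham}. An assertion is \emph{$\Gamma$-necessary} if it holds in all
$\Gamma$-extensions, and \emph{$\Gamma$-forceably necessary} if it is
$\Gamma$-necessary in some $\Gamma$-extension. The scheme $\MP_\Gamma(\R)$ says
that all $\Gamma$-forceably necessary assertions about reals are true. There are
two ways to extend this to generic reals. Suppose that $x$ is a real in a
$\Gamma$-extension $V[G]$ and that $\varphi(x)$ is $\Gamma$-forceably necessary
over $V[G]$. Then
\begin{itemize}
\item $\NMP$ asserts that $\varphi(x)$ holds in $V[G]$;
\item $\NMPmin$ asserts that $\varphi(x)$ holds in $V[x]$, the minimal extension
containing $x$.
\end{itemize}
The article \cite{HW} opens with the second formulation and goes on to use the
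first. For c.c.c.~forcing there is no difference. Say that $\Gamma$ is
\emph{closed under iteration} if a $\Gamma$-extension of a $\Gamma$-extension is
a $\Gamma$-extension, and that $\Gamma$ \emph{factors} if for every real $x$ in
a $\Gamma$-extension $V[G]$, both steps of $V\subseteq V[x]\subseteq V[G]$ are
$\Gamma$-extensions.

\begin{observation}\label{forms}
If $\Gamma$ factors and is closed under iteration, then $\NMP$ and $\NMPmin$ are
equivalent.
\end{observation}

Indeed, what is forceably necessary over $V[G]$ is then forceably necessary over
$V[x]$, which gives one direction. For the other, apply the minimal form to the
assertion that $\varphi(x)$ is $\Gamma$-necessary. The c.c.c.~forcing notions
factor. So do the $\omega_1$-preserving ones, and so do those with the countable
covering property (every countable set of ordinals in the extension is contained
in a countable set of the ground model). The proper, semiproper and stationary
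set preserving classes do not, since a proper extension of $V$ can destroy a
stationary set of $V[x]$.

Little has been known beyond the c.c.c.~case. Ikegami and Trang \cite{IT} proved
$\NMP$ consistent for $\sigma$-closed forcing, which adds no reals, and recorded
its consistency as open for proper, semiproper and stationary set preserving
forcing. For $\omega_1$-preserving forcing, where there is no iteration theorem,
Gappo and Lietz \cite{GL} obtained the Maximality Principle with countable
ordinals as parameters and noted that the largest consistent parameter set was
unknown. Arbitrary subsets of $\omega_1$ cannot be allowed there, since a
stationary costationary set and its complement can each be made to contain a
club. For the class of all forcing, Woodin proved the principle consistent from
``$\AD_\R+\Theta$ is regular'' in unpublished work reported in \cite{HW,IT}.

\begin{mainquestion}
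For which classes containing the c.c.c.~forcing notions is the Necessary
Maximality Principle consistent?
\end{mainquestion}

Call a class $\Gamma$, defined without parameters, \emph{broad} if $\ZFC$ proves
that it contains all $\sigma$-closed and all c.c.c.~forcing, is closed under
iteration, and either consists of $\omega_1$-preserving forcing or is the class
of all forcing.

\begin{maintheorem}\label{main}
Assume $\ZF+\DC+\AD_\R$. There is a countable transitive model of $\ZFC$ in which
the following hold for all broad classes $\Gamma$ at once.
\begin{enumerate}
\item $\NMPmin$ holds. This covers proper, semiproper and stationary set
preserving forcing.
\item If $\Gamma$ factors, then $\NMP$ holds. This covers forcing with the
countable covering property, $\omega_1$-preserving forcing and arbitrary forcing.
\item $\MP_\Gamma(\R)$ holds in every c.c.c.~extension and in every forcing
extension generated by a real.
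\end{enumerate}
\end{maintheorem}

The hypothesis has strictly lower consistency strength than ``$\AD_\R+\Theta$ is
regular'' (see \cite{Sol,Sar}), so clause 2 improves Woodin's bound. A weakly
compact cardinal could not suffice. The principle of Gappo and Lietz already has
at least the strength of a Ramsey cardinal \cite{GL}, and Woodin showed that the
principle for arbitrary forcing implies $\AD^{L(\R)}$ (see \cite{HW}). We do not
obtain an equiconsistency, however. Nor do we settle the question of Ikegami and
Trang in their formulation, since for their three classes we obtain clauses 1
and 3 but not $\NMP$.

We shall derive the Main Theorem from a single stronger principle, and afterwards
explain why these results cannot be obtained by forcing over $L$. Reals are
subsets of $\omega$, and $x\oplus z$ is the usual join. \emph{Real Invariance} is
the scheme asserting that for all reals $x,z$ in any forcing extension,
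$$V[x]\models\varphi(x)\quad\Longleftrightarrow\quad
  V[x\oplus z]\models\varphi(x).$$
In other words, once a real has appeared, adding another real changes nothing
that can be said about it.

\begin{theorem}\label{implies}
Real Invariance implies clauses 1--3 of the Main Theorem for every broad class
$\Gamma$.
\end{theorem}

We use the almost disjoint coding of Jensen and Solovay \cite{JS}, in the
following standard form.

\begin{sublemma}\label{coding}
Every forcing extension $V[G]$ has a further forcing extension of the form
$V[z]$, with $z$ a real. If $\omega_1^{V[G]}=\omega_1^V$, then it can be reached
by $\sigma$-closed forcing followed by c.c.c.~forcing.
\end{sublemma}

\begin{proof}
We may assume that $G\subseteq\lambda$ for an uncountable cardinal $\lambda$.
Suppose first that $\omega_1$ is preserved. Add a surjection
$H:\omega_1\to\lambda$ by countable conditions, and let $A\subseteq\omega_1$ code
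the set $H^{-1}[G]$ and the relation $H(\alpha)\le H(\beta)$. Then
$V[G][H]=V[A]$. Fix in $V$ an almost disjoint family
$\langle a_\alpha\mid\alpha<\omega_1\rangle$ of infinite subsets of $\omega$.
Force with pairs $(s,u)$, where $s$ is a finite initial segment of a real $z$ and
$u\subseteq A$ is finite, promising to put no further element of any $a_\alpha$
with $\alpha\in u$ into $z$. This forcing is $\sigma$-centered. We have
$A=\{\alpha\mid z\cap a_\alpha\text{ is finite}\}$, and the generic filter
consists of the conditions that $z$ obeys, so the final model is $V[z]$. In the
general case add $H:\omega\to\lambda$ by finite conditions instead, so that $A$
is itself a real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{implies}]
Let $x$ be a real in a $\Gamma$-extension $V[G]$, and let $\varphi(x)$ be
$\Gamma$-necessary in a further $\Gamma$-extension $V[G][K]$. By Lemma
\ref{coding} and broadness, $V[G][K]$ has a $\Gamma$-extension of the form
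$V[z]=V[x\oplus z]$, and $\varphi(x)$ is still $\Gamma$-necessary there. Applying
Real Invariance to this last assertion, we find that $\varphi(x)$ is
$\Gamma$-necessary in $V[x]$. This proves clause 1, and clause 2 follows by
Observation \ref{forms}. If $V[G]$ is a c.c.c.~extension of $V$, then it is one
of $V[x]$, and so $\varphi(x)$ holds in $V[G]$. Finally, Real Invariance is
inherited by any extension $V[b]$ generated by a real, since $V[b\oplus x]$ and
$V[b\oplus x\oplus z]$ both agree with $V[x]$ about $x$. So clause 1, and with it
$\MP_\Gamma(\R)$, holds in $V[b]$.
\end{proof}

The Main Theorem is thus reduced to the following.

\begin{theorem}\label{invariant}
Assume $\ZF+\DC+\AD_\R$. Then there is a countable transitive model of $\ZFC$
satisfying Real Invariance.
\end{theorem}

Without the parameter $x$, invariance is due to Woodin (see \cite{GM}, and
\cite{FWW}): by Martin's cone argument, the theory of $L[r]$ is constant for all
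$r$ of sufficiently high Turing degree. With a parameter, the base of the cone
depends on $x$, and no model $L[r]$ can work, as the assertion $V=L[r]$ shows.
One would like to close the model under a function sending $x$ to a base for its
cone. But this changes the models, hence the cones, and a more complicated
function is then required. We shall escape from this circle by letting the
players of Martin's game play functions rather than integers. Although a winning
strategy for that game is far too complicated to be put into the model, each of
its individual moves can be made simple enough for the opponent to play it back
later.

Until Theorem \ref{invariant} is proved we work in $\ZF+\DC+\AD_\R$, and we use
the following facts. Every subset of a Polish space has the Baire property, every
well-orderable set of reals is countable, and the sets of reals are prewellordered
by the relation ``$A$ is a continuous preimage of $B$ or of its complement.''
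These are classical consequences of $\AD+\DC$; see \cite{Mos}. Every relation on
the reals can be uniformized, by the determinacy of real games with two moves.
Lastly, every set of reals has a scale. This is a theorem of Woodin (see
\cite{Lar}, and \cite{Bec} for the corresponding relative consistency). We need
only that every set $R$ of reals has a \emph{semiscale}. This is a sequence of
ordinal-valued functions $\psi_j$ on $R$ such that whenever $w_k\in R$ converge
to $w$, and for each $j$ the values $\psi_j(w_k)$ are eventually constant, then
$w\in R$. Relations and functions on the reals are identified with sets of reals
by means of $\oplus$.

\begin{sublemma}\label{classes}
There is an ordinal definable sequence
$\Delta_0\subseteq\Delta_1\subseteq\cdots$ of collections of sets of reals with
the following properties.
\begin{enumerate}
\item[(i)] Every set of reals that is ordinal definable from finitely many reals
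and members of $\Delta_n$ belongs to $\Delta_n$.
\item[(ii)] There is $U\subseteq\R^2$ in $\Delta_{n+1}$ whose sections $U_r$ are
exactly the members of $\Delta_n$.
\item[(iii)] Every set in $\Delta_n$ has a semiscale that is ordinal definable
from a member of $\Delta_{n+1}$, and every relation in $\Delta_n$ is uniformized
by a function in $\Delta_{n+1}$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For $A\subseteq\R$, let $\mathcal D(A)$ consist of the sets of reals that are
ordinal definable from $A$ and a real. These collections satisfy (i), and they
are well-ordered by inclusion because $\mathcal D$ is monotone in the Wadge
prewellordering. None of them contains all sets of reals. Indeed, only countably
many reals are ordinal definable from $A$ and a given real $x$, so by
uniformization some function sends each $x$ to a real that is not, and no such
function is in $\mathcal D(A)$.

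Let $\Delta_0=\mathcal D(\emptyset)$, and suppose that $\Delta_n$ has been
defined. Its members are all continuous preimages of any given set outside it,
or of the complement, so there is some $U$ whose sections are exactly the members
of $\Delta_n$. Take a semiscale on $U$ whose functions map onto ordinals, so that
it is determined by the associated sequence of prewellorderings. Take also a
function uniformizing $\{(r\oplus x,y)\mid x\oplus y\in U_r\}$. If $A$ codes $U$,
these prewellorderings and this function, then by passing to sections we see that
$\mathcal D(A)$ has the properties required of $\Delta_{n+1}$. Let $\Delta_{n+1}$
be the least collection $\mathcal D(A)$ that has them.
\end{proof}

We next describe the models. An \emph{operator} is a function $f:\R\to\R$. We let
operators act on forcing names through Baire category, a device familiar from the
theory of universally Baire sets \cite{FMW}. If $\Q$ is a countable forcing
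notion, a property holds for \emph{almost all} filters $h\subseteq\Q$ if it holds
for every filter meeting a certain countable family of dense sets. A \emph{name
for a real} is a set $\tau\subseteq\omega\times\Q$, with value
$\tau_h=\{i\mid\exists q\in h\ (i,q)\in\tau\}$. Define
$$f^*\tau=\{(i,q)\in\omega\times\Q\mid i\in f(\tau_h)\text{ for almost all $h$
containing }q\}.$$
The filters that contain, for each $q$, either $q$ or a condition incompatible
with it form a $G_\delta$ subset of $2^\Q$. The sets $\{h\mid q\in h\}$ are a base
for this Polish space, and ``almost all'' means comeager. By the Baire property,
for each $i$ there are densely many $q$ such that the truth of $i\in f(\tau_h)$
is the same for almost all $h$ containing $q$. Consequently,
\begin{equation}\label{star}
(f^*\tau)_h=f(\tau_h)\quad\text{for almost all }h.
\end{equation}
Let $F_f$ be the set of hereditarily countable tuples $(\Q,\tau,i,q)$ with
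$(i,q)\in f^*\tau$. For a sequence of operators
$\vec f=\langle f_n\mid n<\omega\rangle$, let
$F_{\vec f}=\{(n,w)\mid w\in F_{f_n}\}$. A countable transitive set $M$ is
\emph{closed under $\vec f$} if $(M,\in,F_{\vec f}\cap M)\models\ZFC$. Here and
below, the additional predicates are allowed in the axiom schemes.

If $M$ is closed under $\vec f$, then the names $f_n^*\tau$ for $\Q,\tau\in M$
belong to $M$ and are uniformly definable in this structure. There is a useful
converse. Suppose that $M$, with some additional predicates, satisfies $\ZFC$ and
can define from parameters, for each $n$, $\Q$ and $\tau$, a nonempty class of
names $\sigma$, each satisfying $\sigma_h=f_n(\tau_h)$ for almost all $h$. Then
$M$ is closed under $\vec f$, because $(i,q)\in f_n^*\tau$ exactly when
$\{r\mid(i,r)\in\sigma\}$ is predense below $q$. We call this the \emph{closure
criterion}.

\begin{sublemma}\label{least}
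For every $\vec f$ and every real $y$, there is a smallest set $M(\vec f,y)$ that
contains $y$ and is closed under $\vec f$.
\end{sublemma}

\begin{proof}
Write $F=F_{\vec f}$ and consider the hierarchy $L_\alpha[y,F]$ constructed
relative to the predicates $y$ and $F$. Its levels below $\omega_1$ are
countable. Since $\omega_1$ is regular, cofinally many of them are elementary in
$L_{\omega_1}[y,F]$, with the predicates, and this structure satisfies Separation
and Replacement. It has a definable well-ordering, so it contains only countably
many subsets of each of its elements. These lie in a countable level, which
gives the Power Set axiom. Hence $L_\gamma[y,F]$ contains $y$ and is closed under
$\vec f$ for some countable $\gamma$. Take the least such $\gamma$. If $M$ is
closed under $\vec f$, contains $y$ and has height $\delta$, then $L_\delta[y,F]$
is an inner model of $M$ that is closed under $\vec f$. So $\gamma\le\delta$ and
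$L_\gamma[y,F]\subseteq M$.
\end{proof}

\begin{sublemma}\label{generic}
Let $M=M(\vec f,\emptyset)$ and let $\B$ be a complete Boolean algebra of $M$.
Almost all filters $g\subseteq\B^+$ are $M$-generic and satisfy
$M[x]=M(\vec f,x)$ for every real $x\in M[g]$.
\end{sublemma}

\begin{proof}
We first show, for any forcing notion $\P\in M$, that $M[g]$ is closed under
$\vec f$ for almost all $g\subseteq\P$. Let $\dot\Q,\dot\tau\in M$ be forced to
be a forcing notion and a $\dot\Q$-name for a real. Form $\P*\dot\Q$ in $M$, and
let $\sigma\in M$ be a name with $\sigma_{g*h}=(\dot\tau_g)_h$ for all
$M$-generic $g*h$. If $D\subseteq\P*\dot\Q$ is dense, whether or not $D\in M$,
then $\{\dot q_g\mid(p,\dot q)\in D,\ p\in g\}$ is dense in $\dot\Q_g$ for almost
all $g$. By \eqref{star}, therefore, almost every $g$ has the property that
$$(f_n^*\sigma)_{g*h}=f_n((\dot\tau_g)_h)\quad\text{for almost all }
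h\subseteq\dot\Q_g.$$
Since $M$ is countable, almost every $g$ has this property for all $n$, $\dot\Q$,
$\dot\tau$ and $\sigma$ at once. The left side is the value under $h$ of the name
$$\{(i,\dot q_g)\mid p\in g\text{ and }(i,(p,\dot q))\in f_n^*\sigma\}.$$
These names are uniformly definable from $g$ in $(M[g],\in,M,F_{\vec f}\cap M)$,
which satisfies $\ZFC$. So the closure criterion applies to $M[g]$.

Now let $\A\in M$ be a complete subalgebra of $\B$ in the sense of $M$. For
$b\in\B^+$, every element of $\A^+$ below the projection of $b$ to $\A$ is
compatible with $b$. So every dense subset of $\A^+$, in $M$ or not, is predense
in $\B^+$. It follows that for almost all $g\subseteq\B^+$, the model
$M[g\cap\A]$ is closed under $\vec f$ for each of the countably many such $\A$.
Every $M[x]$ with $x$ a real of $M[g]$ has this form \cite[Chapter 15]{Jech}, and
hence $M(\vec f,x)\subseteq M[x]$. Conversely, $M(\vec f,x)$ is a transitive
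model of $\ZFC$ that contains $x$ and, by the minimality of $M$, includes $M$. So
it includes $M[x]$.
\end{proof}

We come to the games. Let $X_n$ be the set of operators in $\Delta_n$. A
\emph{play} is an element of $\prod_nX_n$, with the even moves belonging to
player I and the odd moves to player II. Consider any game of length $\omega$ in
which each move is taken from a prescribed $X_n$. A \emph{coding}, meaning a
sequence of surjections $\R\to X_n$, turns it into a game on the reals, which is
determined. The winner does not depend on the coding, because uniformization
provides functions translating codes of one kind into codes of the other, and
these translate strategies. We say that a player \emph{wins} the game if that
player has a winning strategy under some, equivalently every, coding. It will be
essential that this notion is defined from the game alone, with no coding as a
parameter. When we combine strategies, we tacitly fix one coding and copy the
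codes along with the moves.

The next two lemmas are the argument of Moschovakis's Third Periodicity Theorem
\cite[6E.1]{Mos}. We give the proofs, since our moves are not integers and our
norms will be chosen only as the play proceeds. Let $W$ be one of the two
players. Suppose that $p$ is a position of length $n$ at which $W$ is to move,
and that $\rho$ maps the plays extending $p$ into a well-ordered set. For
$a,b\in X_n$, the \emph{comparison} of $a$ with $b$ is the following game between
First and Second. There are two boards, the left one starting with $p^\frown a$
and the right one with $p^\frown b$. For each $k>n$ in turn, an element of $X_k$
is added to both boards.
\begin{itemize}
\item If move $k$ belongs to the opponent of $W$, then First plays on the left
board and Second answers on the right.
\item If move $k$ belongs to $W$, then First plays on the right board and Second
answers on the left.
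\end{itemize}
Second wins a run if $\rho(\text{left play})\le\rho(\text{right play})$. The move
$a$ is \emph{$\rho$-best} at $p$ if Second wins the comparison of $a$ with every
$b\in X_n$.

\begin{sublemma}\label{best}
There is a $\rho$-best move at $p$.
\end{sublemma}

\begin{proof}
Otherwise, by determinacy and $\DC$, there are moves $a_i$ for $i<\omega$ and
winning strategies for First in the comparison of $a_i$ with $a_{i+1}$. Set up
boards numbered by $\omega$, with board $i$ starting from $p^\frown a_i$, so that
comparison $i$ has board $i$ on the left and board $i+1$ on the right. At a move
of the opponent of $W$, the $i$th strategy supplies the move on board $i$. At a
move of $W$, it supplies the move on board $i+1$, and we play arbitrarily on
board $0$. In either case every board receives one move, and in each comparison
we regard the move on the other board as Second's answer. The resulting plays
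$x^i$ satisfy $\rho(x^0)>\rho(x^1)>\cdots$, which is impossible.
\end{proof}

\begin{sublemma}\label{wins}
Suppose that $W$ wins the game in which $W$ tries to produce a play in the set
$P$. Let $x$ be a play, and for each $n$ let $\rho_n$ map the plays extending
$x\res n$ into a well-ordered set. Assume the following.
\begin{enumerate}
\item[(a)] If $x',x''$ extend $x\res n$ and $\rho_n(x')\le\rho_n(x'')$, then
$\rho_m(x')\le\rho_m(x'')$ for all $m\le n$, and $x''\in P$ implies $x'\in P$.
\item[(b)] If there are plays $x^k\in P$ extending $x\res k$, for $k<\omega$,
such that for each $n$ the values $\rho_n(x^k)$ are eventually constant, then
$x\in P$.
\item[(c)] Whenever move $n$ belongs to $W$, the move $x(n)$ is $\rho_n$-best at
$x\res n$.
\end{enumerate}
Then $x\in P$.
\end{sublemma}

\begin{proof}
Let $n_0<n_1<\cdots$ enumerate the moves belonging to $W$. Using $\DC$, we build
on board $i$ a play $x^i$ extending $x\res n_i$. The play $x^0$ will follow a
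winning strategy for $W$. Boards $i+1$ and $i$ will be the left and right boards
of comparison $i$, which compares $x(n_i)$ with $x^i(n_i)$ at $x\res n_i$ by
means of $\rho_{n_i}$, and in which Second follows a winning strategy.

Suppose that the moves before $k$ have been made on all boards. Let $j$ be least
with $k\le n_j$, so that the comparisons $i<j$ are under way. On all boards above
$j$, play $x(k)$. If move $k$ belongs to the opponent, play $x(k)$ on board $j$
as well. Regarding it as First's move in comparison $j-1$, we obtain Second's
answer on board $j-1$, and we continue in this way down to board $0$. If move $k$
belongs to $W$, then $k=n_j$. The winning strategy of $W$ gives a move on board
$0$, and Second's strategies in comparisons $0,\ldots,j-1$ successively give
moves on boards $1,\ldots,j$. Board $j$ now shows $(x\res k)^\frown b$ for some
$b$, while board $j+1$ shows $x\res(k+1)$. By (c) we may choose a winning
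strategy for Second in comparison $j$, which now begins.

In the end $x^0\in P$ and $\rho_{n_i}(x^{i+1})\le\rho_{n_i}(x^i)$ for all $i$.
Note that $n_i\ge i$. By (a), every $x^i$ is in $P$, and for each $m$ the values
$\rho_m(x^i)$ for $i\ge m$ are nonincreasing, hence eventually constant. So
$x\in P$ by (b).
\end{proof}

We now have everything needed to construct the model.

\begin{proof}[Proof of Theorem \ref{invariant}]
For a formula $\varphi$ of set theory and a real $y$, let $\mathcal G(\varphi,y)$
be the game in which I wins a play $\vec f$ just in case
$M(\vec f,y)\models\varphi(y)$. A \emph{task} is a triple $t=(\varphi,y,z)$ with
$z$ a real, coded recursively as a single real. Let $W_t$ be the player who wins
$\mathcal G(\varphi,y)$. Let $\varphi_t$ be $\varphi$ if this is player I, and
$\neg\varphi$ otherwise. Thus the set of plays won by $W_t$ is
$$P_t=\{\vec f\mid M(\vec f,y)\models\varphi_t(y)\}.$$
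The map $t\mapsto(W_t,\varphi_t)$ is ordinal definable, and its value does not
depend on $z$.

We shall define operators $e_n\in\Delta_{2n+2}$ by recursion, using $\DC$. Write
$e^t_n(x)=e_n(t\oplus x)$ and $\et=\langle e^t_n\mid n<\omega\rangle$. We shall
arrange that for every task $t$ the sequence $\et$ is a play in $P_t$, in which
the opponent of $W_t$ plays first the constant operator with value $t$ and then
$e_0,e_1,e_2,\ldots$ in order.

Say that a real $c$ \emph{codes} a structure $(M,\in,F)$, where $M$ is countable
and transitive and $F\subseteq M$, if the binary and unary relations on $\omega$
read off from $c$ in some fixed recursive way form a copy of it. Let $R_0$ be the
set of pairs $(t,c)$ such that $t=(\varphi,y,z)$ is a task and $c$ codes such a
structure with the following properties:
\begin{itemize}
\item $(M,\in,F)\models\ZFC$, $F\subseteq\omega\times M$, $y\in M$ and
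$M\models\varphi_t(y)$;
\item no transitive $M'\subsetneq M$ with $y\in M'$ has
$(M',\in,F\cap M')\models\ZFC$.
\end{itemize}
Once $e_m$ has been defined, let $R_{m+1}$ be the set of pairs $(t,c)\in R_0$ for
which the coded structure satisfies
$$\{w\in M\mid(m,w)\in F\}=F_{e^t_m}\cap M.$$
The set $R_0$ is ordinal definable, and $R_{m+1}$ is ordinal definable from
$e_m$. Hence $R_n\in\Delta_{2n}$ for every $n$.

At stage $n$ we are given $e_0,\ldots,e_{n-1}$, and therefore $R_0,\ldots,R_n$
and the positions $\et\res n$. Choose a semiscale
$\langle\psi_{n,j}\mid j<\omega\rangle$ on $R_n$ that is ordinal definable from a
member of $\Delta_{2n+1}$. For $(t,c)\in R_0\cap\cdots\cap R_n$, let $\nu_n(t,c)$
be the concatenation, for $k=0,\ldots,n$, of the blocks
$$\bigl(c(k),\ \psi_{0,k}(t,c),\ \psi_{1,k-1}(t,c),\ \ldots,\
\psi_{k,0}(t,c)\bigr),$$
where $c(k)$ is the $k$th bit of $c$. Suppose that the play $\vec f$ extends
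$\et\res n$. If $\vec f\in P_t$, then every code $c$ of the model $M(\vec f,y)$,
with its predicate $F_{\vec f}\cap M(\vec f,y)$, satisfies
$(t,c)\in R_0\cap\cdots\cap R_n$. In this case let $\rho^t_n(\vec f)$ be the
lexicographically least value of $\nu_n(t,c)$ for such a code. If
$\vec f\notin P_t$, let $\rho^t_n(\vec f)=\infty$, a value above all the others.

Take $U\in\Delta_{n+1}$ whose sections are the members of $\Delta_n$. Let $B$ be
the set of pairs $(t,r)$ such that $t$ is a task, move $n$ belongs to $W_t$, and
$U_r$ is a $\rho^t_n$-best move at $\et\res n$. The key point is that
$B\in\Delta_{2n+1}$. The comparisons used to define $B$ involve moves from every
$\Delta_k$, but the sequence of the $\Delta_k$ is ordinal definable, and the
winner of a game is defined without reference to any particular coding. So $B$ is
ordinal definable from $U$, the operators $e_0,\ldots,e_{n-1}$ and the semiscales
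on $R_0,\ldots,R_n$, and Lemma \ref{classes}(i) applies.

Let $s\in\Delta_{2n+2}$ uniformize $B$. By Lemma \ref{best}, $s(t)$ is defined
whenever move $n$ belongs to $W_t$. For each task $t$ put
$$e^t_n=\begin{cases}
U_{s(t)}&\text{if move $n$ belongs to $W_t$,}\\
\text{the constant operator $t$}&\text{if it does not, and $n<2$,}\\
e_m&\text{if it does not, and $n\in\{2m+2,2m+3\}$.}
\end{cases}$$
In the last case $m<n$ and $e_m\in\Delta_{2m+2}\subseteq\Delta_n$. So in all
cases $e^t_n$ is a legal move, that is, an element of $X_n$. If $t$ is not a
task, put $e_n(t\oplus x)=\emptyset$. The operator $e_n$ so defined is in
$\Delta_{2n+2}$, and the recursion is complete.

We claim that $\et\in P_t$ for every task $t=(\varphi,y,z)$. We verify the
hypotheses of Lemma \ref{wins} for the play $\et$ and the maps $\rho_n^t$.
Hypothesis (c) holds by construction. Hypothesis (a) holds because, for
$\vec f\in P_t$ extending $\et\res n$ and $m\le n$, the tuple $\rho^t_m(\vec f)$
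is an initial segment of $\rho^t_n(\vec f)$, both being lexicographic minima over
the same set of codes. For (b), suppose that $\vec f^{\,k}\in P_t$ extends
$\et\res k$ and that for each $n$ the values $\rho^t_n(\vec f^{\,k})$ are
eventually constant. Choose codes $c_k$ attaining the minimum
$\rho^t_k(\vec f^{\,k})$. Then $\nu_n(t,c_k)=\rho^t_n(\vec f^{\,k})$ for
$k\ge n$. So the $c_k$ converge to a real $c$, and each $\psi_{m,j}(t,c_k)$ is
eventually constant. By the semiscale property, $(t,c)\in R_m$ for every $m$. Let
$(M,\in,F)$ be the structure coded by $c$. Membership in the sets $R_{m+1}$ shows
that $F=F_{\et}\cap M$. Membership in $R_0$ then shows that $M=M(\et,y)$ and that
this model satisfies $\varphi_t(y)$. Thus $\et\in P_t$, which verifies (b) and
proves the claim.

Next we observe that
$$M(\et,y)=M(\vec e,y\oplus z).$$
A model closed under $\vec e$ and containing $y\oplus z$ contains $t$. It is
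therefore closed under $\et$ by the closure criterion, since it can apply $e_n^*$
to a name for $t\oplus\tau$. Conversely, a model closed under $\et$ contains $t$,
which is the value of one of the first two operators. It is closed under
$\vec e$, because for a fixed $j<2$ we have $e_m=e^t_{2m+2+j}$ for all $m$.

Combining the last two paragraphs, $M(\vec e,y\oplus z)\models\varphi_t(y)$.
Since $\varphi_t$ does not depend on $z$, we conclude that for all $\varphi$, $y$
and $z$,
\begin{equation}\label{cone}
M(\vec e,y)\models\varphi(y)\quad\Longleftrightarrow\quad
M(\vec e,y\oplus z)\models\varphi(y).
\end{equation}
Let $M=M(\vec e,\emptyset)$. If an instance of Real Invariance failed in $M$,
then some condition in a complete Boolean algebra of $M$ would force two reals to
be a counterexample. Take $g$ containing that condition as in Lemma
\ref{generic}, and let $x,z\in M[g]$ be these reals. Then $M[x]=M(\vec e,x)$ and
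$M[x\oplus z]=M(\vec e,x\oplus z)$ disagree about $x$, contrary to \eqref{cone}.
\end{proof}

Theorems \ref{implies} and \ref{invariant} together prove the Main Theorem.

We end by showing that a new kind of model was unavoidable. The model of
\cite{HW} is obtained by set forcing over any universe with a weakly compact
cardinal and enough reflection, for instance over $L$. Nothing of this kind is
possible once $\Gamma$ is as large as the class of proper forcing. Recall that a
\emph{ground} is an inner model over which the universe is a set forcing
extension, and that the \emph{mantle} $\M$ is the intersection of the grounds.
Usuba proved that $\M$ is a model of $\ZFC$ unchanged by forcing \cite{Us1}, and
that it is a ground if there is an extendible cardinal \cite{Us2}. He also showed
that very large cardinals refute the principle for arbitrary forcing (see
\cite{IT}). The following does the same for classes that cannot collapse
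$\omega_1$. Using a Cohen real as the parameter is an idea from Leibman's
argument in the c.c.c.~case \cite{Lei}, and the club forcing below is of the kind
introduced by Moore \cite{Moo}.

\begin{theorem}\label{mantle}
Let $\Gamma$ be the class of proper, semiproper, stationary set preserving or
$\omega_1$-preserving forcing, and assume either $\NMP$ or $\NMPmin$. Then for
every uncountable regular cardinal $\lambda$, the set $S$ of ordinals below
$\lambda$ that have cofinality $\omega$ in $\M$ is nonstationary. Consequently
the mantle is not a ground, the universe is not a forcing extension of $L$, and
there is no extendible cardinal.
\end{theorem}

\begin{proof}
If $\M$ is a ground, then $S$ is stationary for all sufficiently large regular
$\lambda$, so the last sentence follows from the main assertion. Suppose that $S$
is stationary. Collapse $\lambda$ to $\omega_1$ by countable conditions and apply
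Lemma \ref{coding}. This gives a proper extension $V[z]$ in which $\lambda$ has
cofinality $\omega_1$ and, by properness, $S$ is still stationary. Let $c$ be a
Cohen real over $V[z]$.

A \emph{ladder system} on a set $T$ of ordinals assigns to each $\beta\in T$ a
cofinal set $C_\beta\subseteq\beta$ of order type $\omega$. Say that a set $D$ of
ordinals \emph{follows $c$} on this system if for every limit point $\beta$ of
$D$ in $T$, we have $|C_\beta\cap\alpha|\in c$ for all sufficiently large
$\alpha\in D\cap\beta$. Let $\varphi(z\oplus c)$ assert that there are an ordinal
$\mu$ of cofinality $\omega_1$, a stationary set $T\subseteq\mu$, a ladder system
on $T$ belonging to $\M$, and a club $D\subseteq\mu$ that follows $c$ on it.

This is false in $V[z\oplus c]$. Such a club $D$ would contain a club
$E\in V[z]$. For a limit point $\beta\in T$ of $E$, the set
$\{|C_\beta\cap\alpha|\mid\alpha\in E\cap\beta\}$ would be an infinite set in
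$V[z]$ that is almost contained in the Cohen real $c$. To contradict both
principles, it remains to show that $\varphi(z\oplus c)$ is $\Gamma$-forceably
necessary over $V[z\oplus c]$.

Fix a ladder system $\langle C_\beta\mid\beta\in S\rangle\in\M$ and a club
$E_0\subseteq\lambda$ of order type $\omega_1$ in $V[z]$. In $V[z\oplus c]$, let
$\Q$ consist of the nonempty closed bounded subsets of $E_0$ that follow $c$,
ordered by end-extension. To see that $\Q$ is proper, let $N\prec H(\theta)$ be
countable and contain $\Q$, $E_0$ and $\mathcal P(\lambda)^{V[z]}$. Let
$\beta=\sup(N\cap\lambda)$, so that $\beta\in E_0$ and
$E_0\cap\beta\subseteq N$. If $\beta\notin S$, then the union of any $N$-generic
descending sequence in $\Q\cap N$, with $\beta$ added on top, is a condition.

Suppose that $\beta\in S$, and let a condition $d\in N$ and a dense set $A\in N$
be given. There are club many limit points $\gamma>\max d$ of $E_0$ such that for
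every $\xi\in E_0$ between $\max d$ and $\gamma$, the condition $d\cup\{\xi\}$
has an extension in $A$ contained in $\gamma$. By elementarity there is a club
$E\in N\cap V[z]$ of such points. The infinite set
$\{|C_\beta\cap\gamma|\mid\gamma\in E\cap\beta\}$ lies in $V[z]$ and so meets
$c$. Choose $\gamma\in E\cap\beta$ with $|C_\beta\cap\gamma|\in c$, and then
$\xi\in E_0\cap\gamma$ above $\max d$ and above the finite set
$C_\beta\cap\gamma$. In $N$ there is an extension $d'\in A$ of $d\cup\{\xi\}$
contained in $\gamma$, and every $\alpha\in d'\setminus d$ satisfies
$|C_\beta\cap\alpha|=|C_\beta\cap\gamma|\in c$. Meeting all the dense sets of $N$
in this manner, we again obtain an $N$-generic sequence whose union, with $\beta$
on top, is a condition. So $\Q$ is proper.

The union of the generic filter is a club in $\lambda$ that follows $c$. Hence
$\varphi(z\oplus c)$ holds after forcing with $\Q$, and it persists under all
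stationary set preserving forcing. When $\Gamma$ is the class of
$\omega_1$-preserving forcing, we follow $\Q$ by the usual $\omega_1$-preserving
forcing to put a club inside $S\cap E_0$. After that, $S$ remains stationary, and
$\varphi(z\oplus c)$ remains true, in every $\omega_1$-preserving extension.
\end{proof}

Two problems remain. One is to find the exact consistency strength of the
principles in the Main Theorem. The other is to decide whether, for proper,
semiproper or stationary set preserving forcing, the minimal extension $V[x]$ can
be replaced by an arbitrary $\Gamma$-extension containing $x$.

\end{document}
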